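\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{Quasiparticle Bands and Momentum Distribution throughout the Mott Phase of the Bose-Hubbard Model with Two- and Three-body Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasiparticle picture of the Mott insulator is proved for the Bose-Hubbard model with on-site two- and three-body repulsion. The proof covers every dimension, every integer filling and every hopping at which the charge gap is open. Below the three-particle threshold, the spectrum with one added particle or hole consists of discrete bands. The lowest band has a unique minimum, at zero momentum, where it is simple, isolated and analytic, with finite effective mass and quasiparticle weight at least one. The momentum distribution is analytic. No small parameter and no cutoff on the occupation numbers are used.
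\end{abstract}

\textbf{PACS} number(s): 03.75.Hh, 73.43.Nq, 05.30.Jp

\section{Introduction}

Cold bosons in an optical lattice pass from a superfluid to a Mott insulator (MI) as the lattice is made deeper \cite{greiner}, a transition described by the Bose-Hubbard model (BHM) \cite{fisher}. Experiments identify the insulator by its gapped excitation spectrum and its smooth momentum distribution. Both are interpreted by assuming that an added particle or hole moves as a sharp quasiparticle.

An effective three-body interaction is also present in these systems \cite{will}. Huang and Wan \cite{huang} included it in the strong-coupling method of Sengupta and Dupuis \cite{sengupta}. In the Gaussian approximation they obtained an MI Green function with one particle pole and one hole pole, and deduced the spectrum and momentum distribution from it. More accurate spectra have come from series expansions \cite{elstner}, cluster methods \cite{knap} and the density matrix renormalization group \cite{ejima}. These calculations do not prove that the exact model has such poles.

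Rigorous work on the BHM has established incompressibility at small hopping \cite{ffu} and the mean-field energy at large coordination number \cite{fpp}. Yarotsky \cite{yarotsky} constructed quasiparticle bands for weak bounded perturbations of decoupled sites. Outside perturbation theory, an isolated band is usually taken as a hypothesis \cite{haegeman,bdn}. It does not follow formally from a gap, since the spectrum above the gap could begin with a continuum. Nonperturbative results of this type are known for the classical Ising model \cite{civ} and have been announced for the two-dimensional $O(3)$ field \cite{o3}. We know of none for the BHM.

In this paper we prove that the quasiparticle and quasihole poles exist in the whole MI phase, arbitrarily close to the tip of each lobe. The method has several antecedents. Switching between two replicas goes back to \cite{aizenman}, and related loop and pairing representations appear in \cite{ueltschi,mcquillan}. Our correlation inequalities are analogues of those of Lebowitz \cite{lebowitz} and Simon \cite{simon}. For the spin-$1/2$ XY model, Simon-Lieb inequalities and volume comparisons were recently obtained by switching in \cite{hlru}. Comparison of partition functions at different sizes and polynomial filters were used for the Haldane gap in \cite{haldane}. Combining uniform integrability with a weak Poincar\'e inequality is an idea from the theory of Markov semigroups \cite{aida}. Every model-specific estimate needed here is proved below.

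In section 2 we derive a two-replica representation and its inequalities. In section 3 we state and prove the theorem on the excitation spectrum and momentum distribution. Section 4 contains the conclusions. Planck's constant and the lattice spacing are set to one.

\section{Hamiltonian and the Two-Replica Representation}

Let $t,U>0$ and $W\ge0$. The Hamiltonian is
\begin{equation}
\begin{split}
H&=-t\sum_{\langle x,x'\rangle}(a_x^\dagger a_{x'}+a_{x'}^\dagger a_x)+\sum_xv(n_x),\\
v(j)&=\frac U2j(j-1)+\frac W6j(j-1)(j-2)-\mu j .
\end{split}
\end{equation}
A \emph{torus} $\Lambda$ is a periodic box in $\mathbb Z^d$, $d\ge1$, with shortest side $L\ge3$ and longest side at most $3L$. Distances are in the maximum norm, and $S_y$ is the translation by $y$.

Fix an integer filling $n\ge1$ and put $N=n|\Lambda|$. Let $\cE_M$ be the lowest energy of $M$ particles. By the Perron-Frobenius theorem it is simple, with a translation-invariant eigenvector that is positive in the occupation basis. For $M=N$ we call the normalized eigenvector $\Omega$. Define
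\[
m_\pm^\Lambda=\cE_{N\pm1}-\cE_N,\qquad T_M(\tau)=e^{-\tau(H-\cE_N)}\big|_{M\text{ particles}} .
\]
To treat particles and holes together, let $c_x=a_x^\dagger$ for the upper sign and $c_x=a_x$ for the lower sign. Put $c_k=|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}c_x$ and
\[
G^\pm(x,\tau)=\langle c_x\Omega,T_{N\pm1}(\tau)c_0\Omega\rangle\ge0,\qquad
\widehat G^\pm(k,\tau)=\sum_xe^{-ik\cdot x}G^\pm(x,\tau).
\]
Then $0\le\widehat G^\pm(k,\tau)\le g_\pm(\tau):=\widehat G^\pm(0,\tau)$. The momentum distribution is $n_k=\widehat G^-(k,0)=\widehat G^+(k,0)-1$.

\subsection{Lines and Flips}

Let $V$ be a torus or a disjoint union of tori. Consider $\cZ=\Tr S_ye^{-\beta H}$ on the Fock space over $V$, and the same trace with operators inserted at points of $V\times(0,\beta)$. We denote the normalized traces by $\langle\cdot\rangle$ and put $G(p,q)=\langle a(p)a^\dagger(q)\rangle$.

The Dyson series expresses these traces as sums over \emph{histories}. In a history, $M$ labelled particles start at time $0$ and jump along bonds. An inserted $a^\dagger$ (a source) starts a new path. An inserted $a$ (a sink) ends one of the paths at its site. The positions at time $\beta$, shifted by $y$, are matched bijectively with the initial ones. The weight is
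\[
\frac1{M!}\,t^{\#\text{jumps}}\exp\Big(-\int_0^\beta\sum_xv(n_x(s))\,ds\Big),
\]
integrated over the jump times. All weights are nonnegative, and the sums converge because $U>0$.

Let $R,R'\subset V$ be disjoint, and let $\sigma:R\to R'$ be an isomorphism of the induced graphs, compatible with $S_y$. Give colour $a$ to particles in $R$ and colour $b$ to particles in $R'$. If there are $i$ particles at $x$ and $j$ at $\sigma x$, then
\begin{equation}\label{key}
v(i)+v(j)=v(i+j)-U_{i+j}\,ij,\qquad U_l=U+\tfrac12W(l-2).
\end{equation}
The coefficient $U_{i+j}$ depends only on the total occupation and is positive whenever $ij\neq0$. This is where the form of the interaction enters.

Expanding $\exp\int U_{i+j}\,ij\,ds$ decorates each history with \emph{bridges}. A bridge joins one particle at $x$ to one at $\sigma x$ at a given time and has weight $U_{i+j}$. The weight of a decorated history does not depend on the colours.

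At each bridge, cut both paths, join the two incoming pieces to each other, and join the two outgoing pieces to each other. Join pieces across time $\beta$ by the matching. Cut a path whenever a jump or the shift takes it into or out of $R\cup R'$. The resulting curves in $R\cup R'$ are called \emph{lines}. Along a line, the colour changes exactly when the direction of time is reversed.

To \emph{flip} a line is to exchange $x$ and $\sigma x$ along it. Each bridge then still has one incoming and one outgoing piece of each colour, and we reconnect the paths according to colour. Flipping a line that does not reach the boundary of $R\cup R'$ is therefore a weight-preserving involution on decorated histories. It changes the colours of the sources and sinks at the ends of the line.

Now assume $|y|\le A\beta$. A \emph{mark} is either a jump, counted once, or a point of a path, counted with measure $A\,ds$. To \emph{open} a mark is to replace it by a sink and a source. This identifies marked histories with histories containing the insertion $K(x,x')a_{x'}^\dagger a_x$, where $K(x,x')=t$ for neighbours, $K(x,x)=A$, and $K=0$ otherwise.

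On a torus with sides $L_i$, the coordinates $\vartheta_i(x,s)=x_i+y_is/\beta$ mod $L_i$ are continuous across time $\beta$. Let $\rho(p,q)$ be the distance between $\vartheta(p)$ and $\vartheta(q)$. A line from $q$ to $p$ carries marks of total measure at least $\rho(p,q)$.

\subsection{Correlation Inequalities}

\begin{lemma}
On any $V$,
\begin{equation}\label{gauss}
\langle a(p)a(p')a^\dagger(q)a^\dagger(q')\rangle\le G(p,q)G(p',q')+G(p,q')G(p',q).
\end{equation}
On a torus,
\begin{equation}\label{ward}
\rho(p,q)G(p,q)\le\int_0^\beta ds\sum_{x,x'}K(x,x')\,G(p,(x',s))\,G((x,s),q).
\end{equation}
\end{lemma}

\begin{proof}
Take two copies of $V$ as $R$ and $R'$, with all insertions of colour $a$. The line starting at $q$ has colour $a$ whenever it runs forward and colour $b$ whenever it runs backward. It must therefore end at a sink. Flipping it moves $q$ and that sink to the second copy, which proves (\ref{gauss}).

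For (\ref{ward}), put a mark on the line from $q$ to $p$, open it, and flip the part that ends at $p$. This map is injective. Since each copy conserves particle number, the first copy now contains $q$ and the new sink, while the second contains the new source and $p$.
\end{proof}

We write $\preceq$ for inequality of all matrix elements in the occupation basis.

\begin{lemma}
For $j\ge1$, with all operators and Green functions at the same time $\tau$,
\begin{align}
j\,T_{N\pm j}&\preceq\sum_{x,x'}G^\pm(x'-x)\,c_{x'}T_{N\pm(j-1)}c_x^\dagger,\label{dom}\\
T_N&\preceq|\Omega\rangle\langle\Omega|+\sum_{x,x'}G^+(x'-x)\,a_{x'}^\dagger T_{N-1}a_x.\label{dom0}
\end{align}
\end{lemma}

\begin{proof}
Expand the kernel of $T_M\otimes T_{M'}$ on two copies of $\Lambda$, with labelled initial and final particles. Lines may now end at times $0$ and $\tau$. A line with both ends at the same time has ends of opposite colours. A \emph{through line}, which joins the two times, has ends of the same colour. Hence the number of through lines with ends of colour $a$ exceeds the number with ends of colour $b$ by $M-M'$.

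Choose a through line with ends of colour $a$, flip it, and record its two ends. This is an injection into the histories counted by $\Gamma(T_{M-1}\otimes T_{M'+1})\Gamma^\dagger$. Here $\Gamma=\sum_xa_x^\dagger b_x$ recolours one particle, and $b_x$ acts on the second copy. Thus for $M>M'$,
\[
(M-M')\,T_M\otimes T_{M'}\preceq\Gamma(T_{M-1}\otimes T_{M'+1})\Gamma^\dagger .
\]
Taking the expectation in $\Omega$ in a factor with $N$ particles gives (\ref{dom}).

If $M=M'=N$, the same injection covers all histories that have a through line. In the remaining histories, flip every line that ends at time $0$. This exchanges the two initial configurations, so their total weight is at most the kernel of $T_N\otimes T_N$ composed with the exchange of copies. The partial expectation of that operator in $\Omega$ is $|\Omega\rangle\langle\Omega|$. This gives (\ref{dom0}).
\end{proof}

Put $Y_M=\Tr T_M(\tau)$ and $\gamma_\pm=(n+2)|\Lambda|g_\pm(\tau)$. Taking traces in Lemma 2 and using $\sum_k\widehat G^\pm(k)c_k^\dagger c_k\le g_\pm\sum_xc_x^\dagger c_x$, we find
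\begin{equation}\label{traces}
Y_{N\pm j}\le\gamma_\pm^j\,Y_N,\qquad Y_N\le1+\gamma_+\gamma_-Y_N .
\end{equation}
Letting $\tau\to\infty$ shows that $\cE_{N\pm j}-\cE_N\ge jm_\pm^\Lambda$. It also shows that
\begin{equation}\label{neutral}
\text{the gap above $\Omega$ in the $N$-particle sector is at least }m_+^\Lambda+m_-^\Lambda .
\end{equation}

Finally, let $\psi$ be the positive normalized ground state with $N\pm1$ particles. Take the expectation of (\ref{dom}), with $j=1$, in $\psi$. Multiply by $e^{\tau m_\pm^\Lambda}$ and let $\tau\to\infty$. The left side is $1$, and the right side tends to $|\langle\psi,c_{k=0}\Omega\rangle|^4$. Hence
\begin{equation}\label{weight}
|\langle\psi,c_{k=0}\Omega\rangle|^2\ge1 .
\end{equation}
All results of this section hold for every $t>0$.

\section{Excitation Spectrum and Momentum Distribution}

The system is in the \emph{MI phase} with filling $n$ if adding or removing a particle costs a positive energy in the thermodynamic limit:
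\begin{equation}\label{MI}
m_\pm:=\liminf_{L\to\infty}m_\pm^\Lambda>0,
\end{equation}
where the limit runs over all tori. The charge gap is $\Delta=m_++m_-$. The three-particle thresholds are $\Theta_\pm=m_\pm+\Delta$. For example, $\Theta_+=2m_++m_-$ is the least energy of two quasiparticles and one quasihole.

Let $E^\pm_{1,\Lambda}(k)\le E^\pm_{2,\Lambda}(k)\le\dots$ be the eigenvalues of $H-\cE_N$ with $N\pm1$ particles and momentum $k$, continued by $+\infty$. Let $z^\pm_{r,\Lambda}(k)$ be the squared overlap of the $r$th eigenvector with $c_k\Omega$. The sign is omitted when a statement holds for both signs.

\begin{theorem}
Assume (\ref{MI}).
\begin{enumerate}
\item[(a)] There are continuous functions $E_1\le E_2\le\dots\le\Theta$ on the Brillouin zone such that $\min\{E_{r,\Lambda}(k),\Theta\}-E_r(k)\to0$ uniformly in $r$ and $k$. For each $\varepsilon>0$, only finitely many of them take values below $\Theta-\varepsilon$. Where they do, the error is $O(L^{-\theta})$ for some $\theta>0$.
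\item[(b)] On the open set where $E_{r-1}<E_r<E_{r+1}$ (with $E_0=-\infty$), the weights $z_{r,\Lambda}$ converge locally uniformly to a function $z_r$. Both $E_r$ and $z_r$ are real analytic there.
\item[(c)] We have $E_1(0)=m<E_2(0)$, and $E_1(k)>m$ for $k\ne0$. Moreover,
\[
E_1(k)=m+\frac{|k|_2^2}{2m^*}+O(|k|^4),\qquad 0<m^*<\infty,\qquad z_1(0)\ge1,
\]
where $|k|_2$ is the Euclidean norm.
\item[(d)] The functions $G^\pm$ have thermodynamic limits, and $n_k$ is analytic in a strip $|\mathrm{Im}\,k|<\kappa_0$. For every $k$, the frequency Green function $g_{MI}(k,\omega)$ is meromorphic in $-\Theta_-<\mathrm{Re}\,\omega<\Theta_+$. For $k$ near $0$,
\begin{equation}\label{poles}
g_{MI}(k,\omega)=\frac{z_1^+(k)}{\omega-E_1^+(k)}-\frac{z_1^-(k)}{\omega+E_1^-(k)}+g_{\rm reg}(k,\omega),
\end{equation}
with $g_{\rm reg}$ analytic in $-E_2^-(k)<\mathrm{Re}\,\omega<E_2^+(k)$. For fixed $x$ and $\tau\to\infty$,
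\begin{equation}\label{OZ}
G^\pm(x,\tau)=z_1^\pm(0)\Big(\frac{m_\pm^*}{2\pi\tau}\Big)^{d/2}e^{-m_\pm\tau}\big(1+O(\tau^{-1})\big).
\end{equation}
\end{enumerate}
\end{theorem}

The central step is to show that the levels below $\Theta$ converge at a power rate in $L$. A separate argument shows that the lowest level is separated from the next by at least $1/\ln L$. Together these two facts force a gap in the limit.

\subsection{MI Phase}

We first check that (\ref{MI}) includes the region found in \cite{huang}. Suppose $v(n\pm1)>v(n)$ and put
\[
\chi_0=\frac{n+1}{v(n+1)-v(n)}+\frac n{v(n-1)-v(n)} .
\]
The phase boundary of \cite{huang} is $2dt\chi_0=1$, with $d=2$. Assume $2dt\chi_0<1$.

For $y=0$ let $\chi_\beta=\int_0^\beta ds\sum_xG((x,s),q)$. Differentiation in $t$ inserts the hopping operator, so (\ref{gauss}) gives $\partial_t\chi_\beta\le2d\chi_\beta^2$. Therefore $\limsup_{\beta\to\infty}\chi_\beta\le(\chi_0^{-1}-2dt)^{-1}$, at $t$ and at all smaller hoppings.

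If $m_+^\Lambda$ or $m_-^\Lambda$ vanished for the first time at one of these hoppings, (\ref{traces}) and (\ref{weight}) would make $\chi_\beta$ diverge with $\beta$. So both stay positive. Then (\ref{weight}) gives $\lim_\beta\chi_\beta\ge1/m_\pm^\Lambda$, and hence $m_\pm\ge\chi_0^{-1}-2dt>0$.

From now on we assume only (\ref{MI}), and $L$ is large. Positive constants $c,C$ may depend on the model and on auxiliary parameters once these are fixed. They do not depend on $\Lambda$, $\beta$ or the degree $J$ used below.

Comparison with the state that has $n$ particles on every site bounds the expectations of $n_x^2$ and $Wn_x^3$ in $\Omega$. The double commutator of $H$ with $a_k$ and $a_k^\dagger$ then gives
\begin{equation}\label{sum}
\begin{split}
m_+^\Lambda(n_k+1)+m_-^\Lambda n_k&\le\sum_\pm\langle c_k\Omega,(H-\cE_N)c_k\Omega\rangle\\
&=-2t\sum_i\cos k_i-\mu+2Un+\tfrac32W\langle\Omega,n_x(n_x-1)\Omega\rangle\le C .
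\end{split}
\end{equation}
Thus $g_\pm(\tau)\le Ce^{-m_\pm^\Lambda\tau}$. By (\ref{traces}), for $\tau\ge C\ln|\Lambda|$,
\begin{equation}\label{small}
\gamma_\pm\le C|\Lambda|e^{-m_\pm^\Lambda\tau}\le\tfrac14,\qquad Y_N-1\le2\gamma_+\gamma_-,\qquad Y_{N\pm j}\le2\gamma_\pm^j .
\end{equation}

\begin{lemma}
For each $A\ge0$ there is $\kappa>0$ with the following property. If $\beta\ge C\ln|\Lambda|$ and $|y|\le A\beta$, then
\[
\sum_xe^{\kappa\rho((x,s),q)}G((x,s),q)
\]
and its integral over $s$ are at most $C$.
\end{lemma}

\begin{proof}
Subtract $\cE_N$ from $H$. By (\ref{small}), $\cZ\ge1/2$. First take $\kappa=0$. By translation invariance, the sum involves only the zero modes $a,a^\dagger$, which commute with $S_y$. It is therefore at most $2\Tr e^{-(\beta-\tau)H}ae^{-\tau H}a^\dagger$, where $\tau$ is the time difference mod $\beta$.

In the spectral expansion of this trace, the terms containing $\Omega$ give $g_+(\tau)+g_-(\beta-\tau)$. In the other terms use $e^{-(\beta-\tau)E-\tau E'}\le e^{-\beta E}+e^{-\beta E'}$. By (\ref{small}) they contribute at most $|\Lambda|^Ce^{-c\beta}$. This proves both bounds for $\kappa=0$.

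Let $\chi_\infty(\kappa)$ and $\chi(\kappa)$ be the suprema of the sum and of its integral. For $\kappa\le1$, (\ref{ward}) and the triangle inequality give
\[
\chi(\kappa)\le\chi(0)+C\int_0^\kappa\chi^2,\qquad \chi_\infty(\kappa)\le\chi_\infty(0)+C\int_0^\kappa\chi\,\chi_\infty .
\]
Both quantities therefore stay bounded on a fixed interval of $\kappa$.
\end{proof}

Taking $A=0$ and $\beta\to\infty$, we obtain $\kappa_0>0$ such that
\begin{equation}\label{decay}
\sum_xe^{\kappa_0|x|}G^\pm(x,\tau)\le C\qquad(\tau\ge0).
\end{equation}

To see that $G^\pm$ converges, take two tori with all sides at least $L$, and $y=0$. Let $R,R'$ be the boxes $|x|\le L/3$ in them. Put a source $q$ at the origin of $R$ and a sink $p$ in $R$. If the line from $q$ stays in the box, it ends at $p$, and flipping it gives a history counted by $G_2(p,q)$. Otherwise, before leaving, it makes a jump at distance at least $L/4$ from the origin. Open that jump and flip the part between it and $q$. As in (\ref{ward}), Lemma 3 bounds these histories, so
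\[
G_1(p,q)\le G_2(p,q)+Ce^{-\kappa_0L/4}.
\]
The two tori can be interchanged. Together with (\ref{decay}), this shows that $\widehat G^\pm(k,\tau)$ converges uniformly in real $k$. The limit is analytic for $|\mathrm{Im}\,k|<\kappa_0$ and bounded there uniformly in $\tau$.

\subsection{Independence of the Volume}

Fix $0<\varepsilon<\Delta/4$ and fix $A\ge2\Theta/\kappa_0$. We take $L$ so large that $m_\pm^\Lambda\ge m_\pm-\varepsilon/3$.

\begin{lemma}
For each large $\beta$ there is a real trigonometric polynomial $f_\beta(k)$, independent of $\Lambda$ and of degree at most $A\beta$ in each variable, such that
\begin{equation}\label{univ}
\Big|\sum_re^{-\beta E_{r,\Lambda}(k)}-f_\beta(k)\Big|\le|\Lambda|^Ce^{-(\Theta-\varepsilon)\beta}
\end{equation}
whenever $C\ln|\Lambda|\le\beta\le L/C$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to an error of the form in (\ref{univ}). Put $X_M(y)=\Tr S_yT_M(\beta)\ge0$. Then
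\begin{equation}\label{fourier}
\sum_re^{-\beta E_{r,\Lambda}(k)}=\frac1{|\Lambda|}\sum_{y\in\Lambda}X_{N\pm1}(y)\cos(k\cdot y).
\end{equation}

\emph{Large shifts.} Multiply (\ref{dom}) by $S_y$, take the trace, and separate the projection on $\Omega$ from $T_N$. This gives
\[
X_{N\pm1}(y)\le|\Lambda|\sum_xG^\pm(x,\beta)G^\pm(x+y,0)+|\Lambda|^Cg_\pm(\beta)(Y_N-1).
\]
If $|y|>A\beta$, one of $|x|$ and $|x+y|$ exceeds $A\beta/2$. Hence $X_{N\pm1}(y)\approx0$ by (\ref{decay}) and (\ref{small}).

\emph{Gluing.} Let $|y|\le A\beta$. Consider tori $\Lambda_1,\Lambda_2,\Lambda_3$ that differ only in their first side, of lengths $\ell_1,\ell_2,\ell_1+\ell_2$. Suppose all sides lie in $[\ell,3\ell]$, where $\ell\ge C\beta$ and in particular $A\beta\le\ell/100$.

Let $R\subset\Lambda_1$ and $R'\subset\Lambda_2$ be the slabs $0\le x_1<w=\lfloor\ell/2\rfloor$. Cutting the bonds that leave their right faces and reconnecting them crosswise turns $\Lambda_1\sqcup\Lambda_2$ into $\Lambda_3$. In either geometry, each end of a line belongs to a left face or a right face.

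Call a history \emph{good} if no line joins a left face to a right face. In a good history, flip all lines that end on a right face, and leave everything outside the slabs unchanged. This is a bijection between the good histories of the two geometries. It preserves the weight and the total particle number.

A bad history contains a line with marks of measure at least one in each of the zones $w/8\le x_1\le3w/8$ and $5w/8\le x_1\le7w/8$. Open one mark in each zone and flip the part of the line between them. This map has bounded multiplicity. Afterwards, the source and sink at each mark have opposite colours. Each source is thus at $\rho$-distance at least $\ell/10$ from each sink, or in a different component. By (\ref{gauss}) and Lemma 3, the bad histories carry a fraction at most $|\Lambda_3|^Ce^{-\kappa\ell/5}$ of the total weight, in either geometry. For $\ell\ge C\beta$ this is at most $|\Lambda_3|^Ce^{-\Theta\beta}$.

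Put $N_i=n|\Lambda_i|$ and $\varkappa=\exp[-\beta(\cE^{(3)}_{N_3}-\cE^{(1)}_{N_1}-\cE^{(2)}_{N_2})]$. We have shown that
\[
\Big|\varkappa X_M^{(3)}(y)-\sum_{M_1+M_2=M}X^{(1)}_{M_1}(y)X^{(2)}_{M_2}(y)\Big|\le(1+\varkappa)|\Lambda_3|^Ce^{-\Theta\beta}.
\]
Taking $M=N_3$ and using (\ref{small}) gives $\varkappa=1+O(|\Lambda_3|^Ce^{-(\Delta-2\varepsilon/3)\beta})$. Now take $M=N_3\pm1$. Apart from the two leading terms, every contribution is bounded by $|\Lambda_3|^C$ times $e^{-(\Theta-\varepsilon)\beta}$, again by (\ref{small}). Therefore
\begin{equation}\label{add}
X^{(3)}_{N_3\pm1}(y)\approx X^{(1)}_{N_1\pm1}(y)+X^{(2)}_{N_2\pm1}(y).
\end{equation}

\emph{Conclusion.} Regard $X_{N\pm1}(y)$ as a function $X[l]$ of one side length. For $\ell\le l<2\ell$, two applications of (\ref{add}) give $X[l+1]+X[\ell]\approx X[l]+X[\ell+1]$. So $X$ is approximately affine on $[\ell,2\ell]$. The relation $X[2\ell]\approx2X[\ell]$ makes it approximately linear, and (\ref{add}) extends this to $[\ell,3\ell]$.

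Applying this in each direction, we see that $X_{N\pm1}(y)/|\Lambda|$ is approximately the same for all tori with sides in $[\ell,3\ell]$. At most $L$ such comparisons connect $\Lambda$ to the cube of side $\lceil C\beta\rceil$. Define $f_\beta$ by the right side of (\ref{fourier}) on that cube, restricted to $|y|\le A\beta$.
\end{proof}

\subsection{Excitation Bands}

We now prove (a) and (b). Put $\tau_0=3/\varepsilon$ and $u(E)=e^{-\tau_0(E-m+\varepsilon)}$. The numbers $u_r=u(E_{r,\Lambda}(k))$ lie in $[0,1]$. Let $u_*=u(\Theta-\varepsilon)$ and $\alpha_*=u(\Theta-2\varepsilon)=e^3u_*$. For $\alpha\in[\alpha_*,1]$ and a large integer $J$, consider the polynomial
\[
B_\alpha(u)=\sum_{j\ge\alpha J}\binom Jju^j(1-u)^{J-j}=\sum_{\alpha J\le j\le J}b_ju^j .
\]
On $[0,1]$, Hoeffding's inequality for the binomial distribution gives
\begin{equation}\label{hoef}
|B_\alpha(u)-\mathbf 1_{u\ge\alpha}|\le e^{-2\delta^2J}\qquad\text{if }|u-\alpha|\ge\delta .
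\end{equation}
Also $0\le B_\alpha(u)\le\min\{1,2^Ju^{\alpha J}\}$ and $\sum_j|b_j|\le3^J$. Inserting the factor $(\alpha/u_*)^{j-\alpha J}\ge1$ in the first expression for $B_\alpha$ gives
\begin{equation}\label{coef}
\sum_j|b_j|u_*^j\le(\alpha/u_*)^{-\alpha J}(1+u_*+\alpha)^J\le e^{-\alpha J}.
\end{equation}

Define $P(k)=\sum_jb_je^{j\tau_0(m-\varepsilon)}f_{j\tau_0}(k)$. This is a trigonometric polynomial of degree at most $CJ$ that does not depend on $\Lambda$. By (\ref{univ}) and (\ref{coef}),
\begin{equation}\label{filter}
\Big|\sum_rB_\alpha(u_r)-P(k)\Big|\le|\Lambda|^Ce^{-cJ}\qquad(C\ln|\Lambda|\le J\le L/C).
\end{equation}

High levels contribute little. Indeed, (\ref{small}) gives $\sum_ru_r^{j_1}\le C|\Lambda|$ for $j_1=\lceil C\ln|\Lambda|\rceil$. Hence at most $|\Lambda|^C$ levels have $u_r>u_0:=4^{-2/\alpha_*}$. For $u\le u_0$ and $\alpha_*J\ge2j_1$ we have $B_\alpha(u)\le2^{-J}u^{j_1}$.

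Let $\cN_\Lambda(k,\alpha)$ be the number of $r$ with $u_r\ge\alpha$. Combining the last estimates with (\ref{hoef}) and (\ref{filter}), we get, for $0<\delta\le1$,
\begin{equation}\label{count}
\cN_\Lambda(k,\alpha+\delta)-|\Lambda|^Ce^{-c\delta^2J}\le P(k)\le\cN_\Lambda(k,\alpha-\delta)+|\Lambda|^Ce^{-c\delta^2J}.
\end{equation}

Apply (\ref{filter}) first on a cube whose side is a sufficiently large multiple of $J$. It gives $|P|\le J^C$ on a momentum grid that is fine enough to determine the Fourier coefficients of $P$. These coefficients are therefore at most $J^C$. Hence $|\nabla P|\le J^b$ for all real $k$, with a constant $b$ independent of $\alpha$.

Next take two tori with $L\le L'\le2L$, and momenta on their grids with $|k-k'|\le10/L$. Choose $J=\lfloor L^{1/(b+1)}\rfloor$ and $\delta=J^{-1/3}$. Then $P(k)-P(k')$ and the errors in (\ref{count}) tend to zero. Since the counts are integers,
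\[
\cN_\Lambda(k,\alpha+\delta)\le\cN_{\Lambda'}(k',\alpha-\delta)\qquad(\alpha_*\le\alpha\le1),
\]
and likewise with the tori interchanged. Thus $\max\{u_r,\alpha_*\}$ changes by at most $2\delta$. In terms of $\widetilde E=\min\{E,\Theta-2\varepsilon\}$, this says
\begin{equation}\label{rate}
|\widetilde E_{r,\Lambda}(k)-\widetilde E_{r,\Lambda'}(k')|\le CL^{-\theta},\qquad\theta=\frac1{3(b+1)},
\end{equation}
uniformly in $r$.

These errors are summable over dyadic scales. The truncated levels therefore converge, with error $O(L^{-\theta})$, to H\"older continuous functions of $k$. A fixed large torus has finitely many levels, so only finitely many of the limits go below $\Theta-3\varepsilon$. Since $\varepsilon$ is arbitrary, (a) follows. In particular $m^\Lambda\to m=E_1(0)$.

For (b), suppose $E_{r-1}(k_0)<E_r(k_0)<E_{r+1}(k_0)$. Choose $\varepsilon$ so that $E_r(k_0)<\Theta-3\varepsilon$. There are $\alpha_1<\alpha_2$ in $[\alpha_*,1]$ and a fixed $\delta>0$ such that, for $k$ near $k_0$ and large $L$, only $u_r$ lies between $\alpha_1$ and $\alpha_2$, and every level is at distance at least $\delta$ from both. Put $B=B_{\alpha_1}-B_{\alpha_2}$.

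The preceding estimates apply equally to $uB(u)$. They give a trigonometric polynomial $Q_J$, of degree at most $CJ$ and with coefficients at most $J^C$, such that
\[
|u_r-Q_J(k)|\le|\Lambda|^Ce^{-cJ}.
\]
Take a cube of side $\lceil e^{c'J}\rceil$ with $c'$ small. By (\ref{rate}) and the bound on $\nabla Q_J$, we have $u(E_r(k))=Q_J(k)+O(e^{-cJ})$ for all real $k$ near $k_0$.

Now $Q_{J+1}-Q_J$ is $O(e^{CJ})$ on a fixed complex polydisc about $k_0$ and $O(e^{-cJ})$ at its real points. The two-constants theorem \cite{ransford}, applied in each variable, makes it $O(e^{-cJ/2})$ on a smaller polydisc independent of $J$. So $Q_J$ converges uniformly there, and $E_r$ is analytic.

For the weights, write $B(u)=\sum_jb_j'u^j$. Since $\sum_rz_{r,\Lambda}\le C$, (\ref{hoef}) gives
\[
z_{r,\Lambda}(k)=\sum_jb_j'e^{j\tau_0(m-\varepsilon)}\widehat G(k,j\tau_0)+O(e^{-cJ}),
\]
uniformly in large $L$. For fixed $J$, the sum converges as $L\to\infty$ to a function that is analytic and $O(e^{CJ})$ in a fixed strip. Letting $J\to\infty$ shows that $z_{r,\Lambda}$ converges. The same two-constants argument shows that the limit is analytic. This proves (b).

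\subsection{The Lowest Band}

Put $\varphi_x=c_x\Omega$ and $\varphi=|\Lambda|^{-1/2}\sum_x\varphi_x$. For a nonnegative vector $F$, a set $\cS$ of configurations and a function $h$ on configurations, define
\[
F^2(\cS)=\sum_{\xi\in\cS}F(\xi)^2,\qquad
D_F(h)=\sum_{\{\xi,\xi'\}}|H_{\xi\xi'}|F(\xi)F(\xi')|h(\xi)-h(\xi')|^2 .
\]
For $F>0$ we have the usual identity
\begin{equation}\label{gsr}
\langle hF,HhF\rangle=D_F(h)+\sum_\xi|h(\xi)|^2F(\xi)(HF)(\xi).
\end{equation}
Thus (\ref{neutral}) is the Poincar\'e inequality $\mathrm{Var}_{\Omega^2}(f)\le CD_\Omega(f)$.

Suppose $h$ is an eigenfunction of the translations. Dropping cross terms in $\varphi(\xi)\varphi(\xi')$ gives $D_{\varphi_x}(h)\le D_\varphi(h)$ for each $x$. If $\cS$ is translation invariant, then for any $\ell$,
\begin{equation}\label{meas}
\varphi^2(\cS)\le(2\ell+1)^d\varphi_0^2(\cS)+Ce^{-\kappa_0\ell}.
\end{equation}
To see this, use $2\varphi_x\varphi_{x'}\le\varphi_x^2+\varphi_{x'}^2$ for $|x-x'|\le\ell$, and (\ref{decay}) for the other pairs.

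\begin{lemma}
Along a sequence of tori with $L\to\infty$, let $h$ be an eigenfunction of the translations with $|h|\le1$ and $D_\varphi(h)\to0$. Then there are numbers $\bar h$, depending on the torus, such that
\[
\sum_\xi\varphi_x(\xi)^2|h(\xi)-\bar h|\to0\qquad\text{for every fixed }x .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a random configuration with law $\Omega^2$, and let $\mathbb E$ denote expectation. Let $h_x(\eta)$ be the value of $h$ after a particle is added (upper sign) or removed (lower sign) at $x$. Since $\mathbb E\eta_x^2\le C$, it suffices to show that $h_x-\bar h\to0$ in probability on the event where $h_x$ is defined.

\emph{Particles.} Adding a particle does not decrease hopping amplitudes, and $\varphi_x\ge\Omega$ at corresponding configurations. Hence $D_\Omega(h_x)\le D_{\varphi_x}(h)\to0$, and the variance of $h_x$ tends to zero. Keeping only the hops of the added particle in $D_\varphi(h)$ gives $t\,\mathbb E|h_x-h_{x'}|^2\le D_\varphi(h)$ for neighbours $x,x'$. So we may take $\bar h=\mathbb Eh_0$.

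\emph{Holes.} Put $v'(j)=v(j+1)-v(j)$. Commuting $a_x$ with $H$ gives
\[
(H-\cE_N+v'(n_x))\varphi_x=t\sum_{x''\sim x}\varphi_{x''} .
\]
Let $x'$ be a neighbour of $x$. Apply (\ref{gsr}) to the operator $H-\cE_N+v'(n_{x'})$, with $F=\varphi_{x'}$ and $h=\varphi_x/\varphi_{x'}$. This yields
\[
t\sum_\xi\frac{\varphi_x(\xi)^3}{\varphi_{x'}(\xi)}\le\langle\varphi_x,(H-\cE_N+v'(n_{x'}))\varphi_x\rangle
\le2dtn+\mathbb E\big[\eta_x(U\eta_{x'}+\tfrac12W\eta_{x'}^2)\big]\le C .
\]
Let $\eta'$ be $\eta$ with one particle moved from $x$ to $x'$. The last bound says that $\Omega(\eta)/\Omega(\eta')$ is bounded in probability on $\{\eta_x\ge1\}$, uniformly in $L$.

This has two consequences. First, the preimage under such a move of an event of vanishing probability also has vanishing probability. Second, fix a site $x''$. Since $D_{\varphi_{x''}}(h)\to0$, a fixed move that leaves another particle at $x''$ changes $h_{x''}$ by an amount tending to zero in probability.

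Now let $x\ne x'$ be any two fixed sites, both occupied. Move one particle from $x'$ to $x$ along a fixed path. At the end, $h_x$ has the value that $h_{x'}$ had at the start. Hence
\begin{equation}\label{agree}
h_x-h_{x'}\to0\quad\text{in probability on }\{\eta_x\ge1,\ \eta_{x'}\ge1\}.
\end{equation}

Let $Q$ be a box of side $\ell$ centred at the origin, containing $N_Q$ particles. Put $s_0=n|Q|/2$ and
\[
f=\frac{\sum_{x\in Q}\eta_xh_x}{\max\{N_Q,s_0\}} .
\]
Label the particles, and let $h^{(i)}$ be the value of $h$ with particle $i$ deleted. It does not change when particle $i$ moves. By the Cauchy-Schwarz inequality, a step of particle $j$ changes $f$ by an amount whose squared modulus is at most
\[
\frac2{s_0}\sum_{i\in Q,\ i\ne j}|\text{change of }h^{(i)}|^2+\frac8{s_0^2}\,\mathbf 1_{\text{the step crosses }\partial Q}.
\]
Summing over steps gives
\[
D_\Omega(f)\le\frac2{s_0}\sum_{x\in Q}D_{\varphi_x}(h)+\frac{C\ell^{d-1}}{s_0^2}\le CD_\varphi(h)+C\ell^{-d-1}.
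\]
Similarly $D_\Omega(N_Q)\le C\ell^{d-1}$. The Poincar\'e inequality therefore bounds both $\limsup_L\mathrm{Var}(f)$ and the probability of $N_Q<s_0$ by $C/\ell$.

By (\ref{agree}), $f-h_x\to0$ in probability on $\{N_Q\ge s_0,\ \eta_x\ge1\}$. Let $\ell\to\infty$ sufficiently slowly with $L$, and take $\bar h=\mathbb Ef$.
\end{proof}

\begin{lemma}
For large $L$, $E_{2,\Lambda}(0)>m^\Lambda+1/\ln L$. For each $\delta>0$ and large $L$, $E_{1,\Lambda}(k)>m^\Lambda+1/\ln L$ whenever $|k|\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence of tori, there is a normalized eigenvector $F\perp\psi$ with momentum $k$ and excitation energy $m^\Lambda+\lambda$, where $\lambda\le1/\ln L$. We must exclude the cases $k=0$ and $|k|\ge\delta$.

Call a normalized, translation-invariant vector $F'\ge0$ a \emph{subsolution} if $(H-\cE_{N\pm1})F'\le\lambda F'$ entrywise. The off-diagonal elements of $H$ are nonpositive, so $\psi$ and $|F|$ are subsolutions. If $k=0$, choose $F$ real. Its normalized positive and negative parts $F_+,F_-$ are then subsolutions too.

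A subsolution satisfies $F'\le e^{(m^\Lambda+\lambda)\tau}T_{N\pm1}(\tau)F'$. Take $\tau=C\ln|\Lambda|$, so that $e^{\lambda\tau}$ is bounded, and apply (\ref{dom}). The projection on $\Omega$ contributes $g_\pm(\tau)\langle\varphi,F'\rangle\varphi$ to the bound on $T_{N\pm1}F'$. By (\ref{neutral}), the rest has norm at most $|\Lambda|(N+1)g_\pm(\tau)e^{-(m_+^\Lambda+m_-^\Lambda)\tau}$. Hence $F'$ is bounded entrywise by $C\varphi$ plus a vector of vanishing norm. With (\ref{meas}) we conclude that, for translation-invariant $\cS$,
\begin{equation}\label{mass}
F'^{\,2}(\cS)\ge\tfrac34\quad\Longrightarrow\quad\varphi_0^2(\cS)\ge c .
\end{equation}

Next let $\Phi=\ln(\psi/\varphi)$. The inequality $|s|\le2|\sinh(s/2)|$, together with (\ref{gsr}) and (\ref{sum}), gives
\[
D_\varphi(\Phi)\le D_\psi(\varphi/\psi)=\langle\varphi,(H-\cE_{N\pm1})\varphi\rangle\le C .
\]
Put $K_L=\frac18\ln\ln L$. Let $h_*$ equal $0$ for $\Phi\le-2K_L$, equal $1$ for $\Phi\ge-K_L$, and be linear in $\Phi$ in between. Then $D_\varphi(h_*)\le C/K_L^2\to0$.

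The set $\{\psi\ge\varphi/(2\|\varphi\|)\}$ has $\psi^2$-mass at least $3/4$, and $h_*=1$ on it for large $L$. By (\ref{mass}) and Lemma 5, $h_*\to1$ in $\varphi_0^2$-measure.

Let $\widetilde F=F$ if $k\ne0$ and $\widetilde F=F_+$ if $k=0$. In both cases $D_\psi(\widetilde F/\psi)\le\lambda$. Let $\Pi$ be the nearest-point projection onto the closed unit disc, and put
\[
h=h_*\,\Pi(2\widetilde F/\psi).
\]
Where $h_*>0$ we have $\varphi\le e^{2K_L}\psi$. Therefore
\[
D_\varphi(h)\le8e^{4K_L}\lambda+2D_\varphi(h_*)\to0,
\]
and Lemma 5 applies to $h$. The set $\{|\widetilde F|\ge\psi/2\}$ has $|\widetilde F|^2$-mass at least $3/4$, and $|h|=h_*$ on it. By (\ref{mass}), $|\bar h|\to1$.

If $k=0$, then $h$ vanishes on the support of $F_-$, which has $\varphi_0^2$-mass at least $c$ by (\ref{mass}). This forces $\bar h\to0$, a contradiction.

If $k\ne0$, a unit translation in direction $i$ multiplies $h$ by $e^{\pm ik_i}$. Comparing Lemma 5 at the origin and at its neighbour gives $|\bar h|\,|1-e^{ik_i}|\to0$ for every $i$. This contradicts $|k|\ge\delta$.
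\end{proof}

We can now prove (c). If $E_2(0)=m$, part (a) would give $E_{2,\Lambda}(0)-m^\Lambda=O(L^{-\theta})$, contrary to Lemma 6. The same argument shows $E_1(k)>m$ for $k\ne0$. By (b), $E_1$ and $z_1$ are analytic near $0$, and (\ref{weight}) gives $z_1(0)\ge1$.

The limit can be taken along cubes, so $E_1$ has cubic symmetry. Its Hessian at $0$ is thus a nonnegative multiple of the identity. Suppose the Hessian vanishes, so that $E_1(k)-m=O(|k|^4)$.

Let $I(k)=e^{\beta m^\Lambda}\sum_re^{-\beta E_{r,\Lambda}(k)}$. By (\ref{fourier}), $I$ is a cosine series with nonnegative coefficients. The inequality $1-\cos js\le j^2(1-\cos s)$ then gives
\begin{equation}\label{posdef}
I(0)-I(jk)\le j^2\,[I(0)-I(k)].
\end{equation}
Take $\beta=j$ and $k=(\pi/j,0,\dots,0)$. Use a cube of side $2j^l$, with the integer $l$ so large that $L^{-\theta}\le j^{-4}$.

The limiting levels $E_2(0)$ and $E_1(\pi,0,\dots,0)$ lie strictly above $m$. Using (\ref{small}) at time $C\ln|\Lambda|=o(j)$ to control the number of levels, we get
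\[
I(0)=1+O(e^{-cj}),\qquad I(jk)=O(e^{-cj}).
\]
On the other hand, $I(k)\ge e^{-j(E_{1,\Lambda}(k)-m^\Lambda)}\ge1-Cj^{-3}$. The left side of (\ref{posdef}) tends to $1$ and the right side is $O(1/j)$, which is impossible. The Hessian is therefore positive, and (c) is proved.

\subsection{Green Function and Momentum Distribution}

It remains to prove (d). Section 3.1 showed that $\widehat G^\pm(k,\tau)$ converges and is analytic in a strip. At $\tau=0$ this gives the statement about $n_k$.

Write $\widehat G^\pm(k,\tau)=\int e^{-\tau E}d\nu_k^\pm(E)$. The Laplace transforms converge for all $\tau\ge0$, so the spectral measures converge weakly. In the sign convention of \cite{huang},
\[
g_{MI}(k,\omega)=\int\frac{d\nu_k^+(E)}{\omega-E}-\int\frac{d\nu_k^-(E)}{\omega+E}.
\]
By (a), below $\Theta_\pm$ the measure $\nu_k^\pm$ is carried by the discrete set of values $E_r^\pm(k)$. By (b), its mass at a simple level is $z_r^\pm(k)$. This gives the meromorphy and (\ref{poles}).

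Near $k=0$ we have $\widehat G(k,\tau)=z_1(k)e^{-\tau E_1(k)}+O(e^{-\tau E_2(k)})$. Outside any neighbourhood of $0$, part (c) gives $\widehat G(k,\tau)\le Ce^{-(m+c)\tau}$. Laplace's method applied to the inverse Fourier transform yields (\ref{OZ}). This completes the proof of the theorem. \qed

\medskip
The Green function of \cite{huang} has the form (\ref{poles}) with $g_{\rm reg}=0$, and it places the whole momentum distribution in the hole pole. In the exact model, $n_k$ is $z_1^-(k)$ plus the weight of $\nu_k^-$ at energies of at least $E_2^-(k)$.

Changing $\mu$ only shifts the particle and hole levels in opposite directions. The theorem therefore also describes the two sides of each lobe. Wherever $\Delta>0$, the mode that becomes gapless at the phase boundary has an exactly quadratic minimum at $k=0$ and a weight of at least one.

\section{Conclusions}

We have proved that the BHM with two- and three-body repulsion has sharp quasiparticle and quasihole excitations whenever its charge gap is open. Below the three-particle threshold the spectrum consists of discrete bands, and the bottom of the lowest band is an isolated pole with finite effective mass and weight at least one. The momentum distribution is analytic throughout the phase. The two-pole structure obtained in \cite{huang} by a Gaussian approximation is thus the exact low-energy structure of the MI, in every dimension and for all $U>0$ and $W\ge0$.

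The proof gives no closed formula for the bands, and its constants are not uniform as $\Delta\to0$. We have not shown that only one band lies below $\Theta_\pm$, or that a continuum begins exactly there. The superfluid phase, including its sound velocity, is outside the scope of the argument.

\begin{thebibliography}{99}
\bibitem{greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch and I. Bloch, Nature {\bf 415}, 39 (2002).
\bibitem{fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{will} S. Will {\it et al.}, Nature {\bf 465}, 197 (2010).
\bibitem{huang} B. Huang and S. Wan, arXiv:1212.3762.
\bibitem{sengupta} K. Sengupta and N. Dupuis, Phys. Rev. A {\bf 71}, 033629 (2005).
\bibitem{elstner} N. Elstner and H. Monien, Phys. Rev. B {\bf 59}, 12184 (1999).
\bibitem{knap} M. Knap, E. Arrigoni and W. von der Linden, arXiv:0909.3228.
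\bibitem{ejima} S. Ejima, F. Lange, H. Fehske, F. Gebhard and K. zu M\"unster, arXiv:1310.4719.
\bibitem{ffu} R. Fern\'andez, J. Fr\"ohlich and D. Ueltschi, arXiv:math-ph/0509060.
\bibitem{fpp} S. Farhat, D. P\'erice and S. Petrat, arXiv:2603.29562.
\bibitem{yarotsky} D. A. Yarotsky, arXiv:math-ph/0411042.
\bibitem{haegeman} J. Haegeman {\it et al.}, arXiv:1305.2176.
\bibitem{bdn} S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.
\bibitem{civ} M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields {\bf 125}, 305 (2003).
\bibitem{o3} OpenAI, {\it An Isolated Particle Pole for the Two-Dimensional O(3) Spin Field}, preprint (2026), github.com/openai/math.
\bibitem{aizenman} M. Aizenman, Commun. Math. Phys. {\bf 86}, 1 (1982).
\bibitem{ueltschi} D. Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).
\bibitem{mcquillan} C. McQuillan, arXiv:1301.2880.
\bibitem{lebowitz} J. L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974).
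\bibitem{simon} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980).
\bibitem{hlru} L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.
\bibitem{haldane} OpenAI, {\it The periodic spin-one Haldane gap}, preprint (2026), github.com/openai/math; see also T. Grover, arXiv:2611.07400.
\bibitem{aida} S. Aida, J. Funct. Anal. {\bf 158}, 152 (1998).
\bibitem{ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995), section 4.3.
\end{thebibliography}

\end{document}
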